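\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Spin States Determine the Superpotential of the Generalized Dirac Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduced spin density matrices of the eigenstates of the generalized Dirac oscillator determine its superpotential up to a translation. We prove this for smooth nondecreasing superpotentials with regular growth at infinity, without assuming symmetry, analyticity or closeness to a solvable model. In this class, every level has the largest spin--position entanglement allowed by its energy if and only if the superpotential is odd about some point.
\end{abstract}

\section{Introduction}

The Dirac oscillator \cite{Ito67,Mosh89} is a standard model of a confined relativistic particle. When its linear coupling is replaced by a function $W(x)$, exact solvability is usually lost, but supersymmetry (SUSY) \cite{Coo95} survives, with $W$ as the superpotential. Entanglement between spin and position in SUSY systems was studied in \cite{Cat14,Laba19}.

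Recently, Laba and Tkachuk \cite{Laba26} calculated this entanglement for the generalized Dirac oscillator. They expressed the reduced spin state of each level through its energy and the mean value of $W$. For odd $W$ the mean values vanish, and the entropy is a universal function of energy that tends to one bit. Their work leads from the superpotential to the spin states. It does not decide whether other superpotentials follow the same universal law, or how much of $W$ can be recovered from the spin.

These are inverse spectral questions, and energies alone cannot answer them. Even the harmonic oscillator has an infinite-dimensional family of isospectral deformations \cite{Mie84,McK82}. The classical remedy is to add a second spectrum \cite{Borg46} or norming constants \cite{Pos87}. For confining potentials on the line, uniqueness from norming constants was proved for perturbed oscillators in \cite{Che04}, and for general Schr\"odinger and Dirac operators in \cite{Eck13,Bru13}. Norming constants, however, describe the wave functions at spatial infinity, which a spin measurement does not directly probe.

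Other data have also been used. Semiclassical results recover a potential well from its spectra for all small values of the Planck constant \cite{CdV08,Gui09}. Derivatives of the levels with respect to a boundary parameter, which encode boundary values of the eigenfunctions, were considered in \cite{Han26}. Closest to our data are the edge currents in a magnetic field depending on one coordinate, studied in \cite{Cho23}. There, two fields are identified when their vector potentials differ only on a small interval and the data agree for infinitely many interpolating fields.

We know of no global uniqueness result in which only the spin of the eigenstates is observed. In this paper we show that the spin states determine a monotone superpotential of regular growth up to a translation. The converse of the result of \cite{Laba26} on odd superpotentials follows. The central step is a new sum rule, which pairs the spin polarizations with the norming constants and has a definite sign when the superpotentials are monotone.

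\section{Generalized Dirac oscillator and its spin states}

We put $\hbar=1$, fix $m>0$ and $c$, and consider the Hamiltonian
\begin{equation}\label{HD}
H_D=c\sigma_xp_x-cW(x)\sigma_y+mc^2\sigma_z .
\end{equation}
Below, $C$ and $C_k$ denote positive constants that may change from place to place. We call $W$ \emph{admissible} if it is smooth, $W'\ge0$ everywhere, and for all sufficiently large $|x|$
\begin{equation}\label{adm}
xW>0,\qquad \frac{1}{C|x|}\le\kappa\le C,\qquad |W^{(k)}|\le C_k\kappa^k|W|\quad(k\ge2),
\end{equation}
where $\kappa=W'/|W|$. All increasing polynomials are admissible. So are all smooth nondecreasing functions with tails $\pm\omega_\pm|x|^{p_\pm}$ or $\pm e^{p_\pm|x|}$, where $\omega_\pm,p_\pm>0$. The two tails need not be of the same type.

Write $\langle W\rangle=\sqrt{1+W^2}$, and let $X(w)$ be the function inverse to $W$ for large $|w|$. Conditions (\ref{adm}) give
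\begin{gather}
|x|\le C\langle W\rangle^{C},\qquad |W^{(k)}|\le C_k\langle W\rangle,\label{Wb}\\
C^{-1}\le |w|X'\le C|w|^C,\qquad |w^kX^{(k+1)}|\le C_kX'.\label{Xb}
\end{gather}
The first bound comes from integrating the lower bound on $\kappa$. The last holds because $X^{(k+1)}$ is a linear combination of the terms $W^{(j_1)}\cdots W^{(j_l)}/(W')^{k+l+1}$ with $j_1+\dots+j_l=k+l$.

We work with the SUSY partner that has no zero mode,
\begin{equation}
H=-\frac{d^2}{dx^2}+q,\qquad q=W^2+W'\ge W^2 .
\end{equation}
By (\ref{adm}), $xq'>0$ for large $|x|$. Let $0<\epsilon_1<\epsilon_2<\dots$ be the levels of $H$, and $v_n$ its real normalized eigenfunctions. The Golden--Thompson inequality bounds the number of levels below $\epsilon\ge1$,
\begin{equation}\label{count}
{\cal N}(\epsilon)\le C\sqrt\epsilon\int e^{-W^2/\epsilon}dx\le C\epsilon^C .
\end{equation}
We also have
\begin{equation}\label{vb}
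\|v_n'\|^2+\|Wv_n\|^2\le\epsilon_n,\qquad v_n^2(x)\le\sqrt{\epsilon_n}.
\end{equation}

The normalized partner functions $u_n$ satisfy
\begin{equation}\label{uv}
u_n'+Wu_n=\sqrt{\epsilon_n}\,v_n,\qquad -v_n'+Wv_n=\sqrt{\epsilon_n}\,u_n .
\end{equation}
The excited state of (\ref{HD}) with energy $E_n=c\sqrt{m^2c^2+\epsilon_n}$ is
\begin{equation}
\sqrt{\frac{E_n+mc^2}{2E_n}}\,|\uparrow\rangle u_n(x)-i\sqrt{\frac{E_n-mc^2}{2E_n}}\,|\downarrow\rangle v_n(x).
\end{equation}
Multiplying the second equation in (\ref{uv}) by $v_n$ and integrating, we get
\begin{equation}
\sqrt{\epsilon_n}\int u_nv_n\,dx=\int Wv_n^2\,dx\equiv w_n .
\end{equation}
The trace over position then gives the spin state found in \cite{Laba26},
\begin{equation}\label{rho}
\rho_n=\frac12\left(1+\frac{mc^2}{E_n}\sigma_z-\frac{cw_n}{E_n}\sigma_y\right).
\end{equation}
Thus knowing $\rho_n$ is equivalent to knowing the pair $(\epsilon_n,w_n)$.

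We shall compare two admissible superpotentials $W$ and $\tilde W$. A tilde marks the quantities belonging to the second one, and $\delta=\tilde W-W$. We call a function \emph{negligible} if it and all its derivatives are $O(\langle W\rangle^{-N})$ for every $N$. The symbols $O(h^\infty)$ and $O(\epsilon^{-\infty})$ likewise mean a bound by every power.

\section{Spin states and the tails of the superpotential}

We first show that the spin states fix the behavior of $W$ at infinity. Trace expansions and Abel inversion are used in a similar way in \cite{CdV08,Gui09}. Here the small parameter $h$ is an inverse momentum scale of one fixed Hamiltonian.

Let $F(\lambda)$ be smooth and zero for $\lambda\ge4$, with $F'$ compactly supported in $(1,4)$. Choose $f\in C_0^\infty(\mathbb R)$ such that, for $\lambda\ge0$,
\begin{equation}\label{abel}
f(\lambda)=-2\int F'(\lambda+\eta^2)\,d\eta,\qquad
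F(\lambda)=\frac1{2\pi}\int f(\lambda+\xi^2)\,d\xi .
\end{equation}
The second formula follows from the first in polar coordinates. For $\nu=0,1$ and small $h>0$, the spin states determine
\begin{equation}
\Sigma_\nu=\sum_n(hw_n)^\nu f(h^2\epsilon_n)={\rm Tr}\left[(hW)^\nu f(h^2H)\right].
\end{equation}

To expand this trace, let ${\rm Op}(\sigma)$ be the operator that sends $e^{i\xi x}$ to $\sigma(x,\xi)e^{i\xi x}$. For nonreal $\zeta$ in a bounded set, put
\begin{gather*}
r=(\xi^2+W^2-\zeta/h^2)^{-1},\\
e_0=1,\qquad e_{j+1}=(2i\xi\partial_x+\partial_x^2-W')(re_j).
\end{gather*}
Then $(H-\zeta/h^2){\rm Op}(re_j)={\rm Op}(e_j-e_{j+1})$, and therefore
\begin{equation}\label{par}
(h^2H-\zeta)^{-1}=h^{-2}\sum_{j<N}{\rm Op}(re_j)+(h^2H-\zeta)^{-1}{\rm Op}(e_N).
\end{equation}
With $\Lambda^2=\xi^2+W^2+h^{-2}$ we have $|r|\le C\Lambda^{-2}|{\rm Im}\,\zeta|^{-1}$. By (\ref{Wb}) and induction, $e_N$ and each of its derivatives are bounded by $C\Lambda^{-N}|{\rm Im}\,\zeta|^{-C}$.

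We use two standard facts \cite[Chaps.~8, 9]{Dim99}. First, the trace norm of ${\rm Op}(\sigma)$ is bounded by the $L^1$ norms of $\sigma$ and a fixed number of its derivatives, and its trace is $(2\pi)^{-1}\iint\sigma\,dx\,d\xi$. Second,
\[
f(h^2H)=\frac1\pi\int\bar\partial f^\sharp(\zeta)\,(h^2H-\zeta)^{-1}d^2\zeta,
\]
where $f^\sharp$ is a compactly supported extension of $f$ with $\bar\partial f^\sharp=O(|{\rm Im}\,\zeta|^\infty)$. Since $W^2\le H$, the norm of $(hW)^\nu(h^2H-\zeta)^{-1}$ is at most $C/|{\rm Im}\,\zeta|$. By (\ref{Wb}), $\iint\Lambda^{-N}dx\,d\xi=O(h^{N-N_0})$ for $N\ge N_0$, with $N_0$ fixed. Hence the last term of (\ref{par}) contributes $O(h^{N-N_0})$ to $\Sigma_\nu$.

Assign the weight $j+1$ to $W^{(j)}$. For $j\ge1$, the symbol $re_j$ is a linear combination of terms $\xi^lQr^{k+1}$. Here $Q$ is a monomial in $W,W',\dots$ of weight $2k-l$ that contains at least one derivative. The $\zeta$ integral turns $h^{-2}r^{k+1}$ into a multiple of $h^{2k}f^{(k)}(h^2\xi^2+h^2W^2)$. The $\xi$ integral vanishes for odd $l$, and for even $l$ it reduces to $F^{(k-l/2)}$ by parts. After renaming $N$, we obtain for every $N$
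\begin{gather}
\Sigma_\nu=\Sigma_\nu^0+\sum_{k\ge1}h^{2k-1}\int(hW)^\nu Q_k\,F^{(k)}(h^2W^2)\,dx+O(h^N),\label{exp}\\
\Sigma^0_\nu=\frac1h\int(hW)^\nu F(h^2W^2)\,dx .
\end{gather}
The sum is finite. Each $Q_k$ is a polynomial of weight $2k$ with coefficients independent of $W$, and each of its monomials contains a derivative.

The integrands in this sum are supported where $y=hW(x)$ lies in the set $I=\{1<|y|<2\}$. On $I$ we introduce
\begin{equation}
Y_h(y)=h^{-2}X'(y/h),\qquad \Delta_h=\tilde Y_h-Y_h .
\end{equation}
Then $dx=hY_h\,dy$ and $h\,d/dx=Y_h^{-1}d/dy$. From (\ref{Xb}),
\begin{equation}\label{Yb}
(Ch)^{-1}\le Y_h\le Ch^{-C},\qquad |Y_h^{(k)}|\le C_kY_h ,
\end{equation}
and the same bounds hold for convex combinations of $Y_h$ and $\tilde Y_h$.

In the variable $y$, a monomial with $j\ge1$ differentiations gives a polynomial in $y,1/Y_h,Y_h',Y_h'',\dots$ that is homogeneous of degree $1-j\le0$ in $Y_h$. By (\ref{Yb}), this polynomial is $O(1)$ and its partial derivatives with respect to $Y_h,Y_h',\dots$ are $O(h)$.

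Now suppose that $\tilde\rho_n=\rho_n$ for all $n$, so that $\tilde\Sigma_\nu=\Sigma_\nu$. The mean value theorem gives
\begin{equation}\label{diff}
|\tilde\Sigma^0_\nu-\Sigma^0_\nu|\le C\left(h\|\Delta_h\|_{C^k(I)}+h^N\right),
\end{equation}
with $k$ depending on $N$. For $F\in C_0^\infty(1,4)$ the difference on the left equals $\int y^\nu F(y^2)\Delta_h\,dy$.

Assume that all $C^k(I)$ norms of $\Delta_h$ are $O(h^\beta)$. By (\ref{Yb}), this is true for some negative $\beta$. Every test function on $I$ has the form $F_0(y^2)+yF_1(y^2)$, so (\ref{diff}) shows that $h^{-\beta-1}\Delta_h$ is bounded on each test function. Fix a cutoff $\vartheta\in C_0^\infty(I)$. By the uniform boundedness principle, $\|\vartheta\Delta_h\|_{-j}=O(h^{\beta+1})$ for some $j$, where $\|\cdot\|_k$ is the Sobolev norm of order $k$. Hence, for every $k$,
\begin{equation}
\|\vartheta\Delta_h\|_k^2\le\|\vartheta\Delta_h\|_{-j}\,\|\vartheta\Delta_h\|_{2k+j}=O(h^{2\beta+1}).
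\end{equation}
The scaling relation $\Delta_h(\lambda y)=\lambda^{-2}\Delta_{h/\lambda}(y)$ removes the cutoff. Our assumption therefore holds with $\beta+1/2$ in place of $\beta$, and by iteration it holds for every $\beta$.

It follows that $\tilde X-X$ approaches constants $a_\pm$ as $w\to\pm\infty$, faster than any power. It also follows that the right side of (\ref{diff}) is $O(h^\infty)$. We now take $F(0)=1$ and let $h\to0$:
\begin{gather}
h(\tilde\Sigma_0^0-\Sigma_0^0)=-\int(\tilde X-X)(y/h)\,\frac{d}{dy}F(y^2)\,dy\ \to\ a_+-a_- .
\end{gather}
Thus $a_+=a_-$. A translation of $\tilde W$, which does not change $\tilde\rho_n$, makes both constants zero.

After this translation, $W(x)=\tilde W\big(x+O(|W(x)|^{-\infty})\big)$. By (\ref{Wb}), $\langle\tilde W\rangle$ and $\langle W\rangle$ are comparable and $\delta=O(\langle W\rangle^{-\infty})$. Interpolation on unit intervals with the bounds $|\delta^{(k)}|\le C_k\langle W\rangle$ gives the same decay for the derivatives. Finally, $wF(h^2w^2)$ is a Lipschitz function of $w$ uniformly in $h$, so dominated convergence gives $\tilde\Sigma^0_1-\Sigma_1^0\to\int\delta\,dx$.

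We have shown that equal spin states imply, after a translation,
\begin{equation}\label{tails}
\delta\ \mbox{is negligible},\qquad \int\delta\,dx=0 .
\end{equation}

\section{Isospectral superpotentials with equal tails}

In this section we assume only that $\tilde\epsilon_n=\epsilon_n$ for all $n$ and that $\delta$ is negligible. Then $V=\tilde q-q$ is also negligible. We derive a determinant formula of Gelfand--Levitan type for $V$. Such formulas are known for the harmonic oscillator \cite{McK82} and for a finite interval \cite{Pos87}. To cover all admissible $W$, we adapt the method of spectral mappings \cite{Fre01} and the Phragm\'en--Lindel\"of argument used in \cite{Eck13}.

Let $\psi_\pm(x,z)$ be the solutions of $H\psi=z\psi$ that are square integrable near $\pm\infty$, and let $\Omega=\psi_+\psi_-'-\psi_+'\psi_-$. We need the following facts of Weyl theory (see \cite[Chap.~9]{Tes14} and \cite{Eck13}).
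\begin{itemize}
\item The solutions can be chosen analytic in $z$, also in $L^2$ on the corresponding half-line. The zeros of $\Omega$ are the $\epsilon_n$, they are simple, and $\psi_+\psi_-/\Omega$ is the diagonal Green function.
\item Up to additive constants, the quotients $\psi_+^{(i)}\psi_-^{(j)}/\Omega$, $i,j=0,1$, form a matrix Herglotz function. At fixed $x$ and large $|z|$ they are therefore bounded by $C|z|+C|z|^2/\min_n|z-\epsilon_n|$.
\item On every nonreal ray, $\psi'_\pm/\psi_\pm=\mp\sqrt{-z}\,(1+o(1))$ as $z\to\infty$.
\end{itemize}

We normalize the solutions for $\tilde H$ by $\tilde\psi_\pm/\psi_\pm\to1$ as $x\to\pm\infty$. Explicitly, $\tilde\psi_+=g\psi_+$, where
\begin{equation}\label{volt}
g(x)=1+\int_x^\infty\Gamma(x,y)V(y)g(y)\,dy,\qquad
\Gamma(x,y)=\int_x^y\frac{\psi_+^2(y)}{\psi_+^2(s)}\,ds ,
\end{equation}
and similarly at $-\infty$. For large $R$, define $b_-<0<b_+$ by $q(b_\pm)=R$. If $|z|\le R$, then $|\psi_+|^2$ is convex and integrable on $[b_+,\infty)$, hence positive and decreasing there. So $|\Gamma|\le y-x$, and iteration of (\ref{volt}) gives a solution analytic in $z$, with
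\begin{equation}\label{gb}
|g-1|+|g'|\le C\int_{b_+}^\infty(1+y)|V|\,dy=O(R^{-\infty}),\qquad x\ge b_+ .
\end{equation}

At fixed $x$, consider the meromorphic functions of $z$
\begin{equation}
M_0=\frac{\tilde\Omega}{\Omega},\quad
M_1=\frac{\tilde\psi_+\psi_-'-\tilde\psi_-\psi_+'}{\Omega},\quad
M_2=\frac{\tilde\psi_-\psi_+-\tilde\psi_+\psi_-}{\Omega}.
\end{equation}
They do not depend on the normalization of $\psi_\pm$, and
\begin{equation}\label{map}
\tilde\psi_\pm=M_1\psi_\pm+M_2\psi_\pm' .
\end{equation}
For $|z|=R$, estimate (\ref{gb}) and the Gronwall inequality on $[b_-,b_+]$ give
\[
|\tilde\psi_\pm|+|\tilde\psi_\pm'|\le e^{CR^C}\left(|\psi_\pm|+|\psi'_\pm|\right).
\]
By (\ref{count}), each interval $[j,j+1]$ with large $j$ contains a radius $R$ at distance at least $R^{-C}$ from the spectrum. On these circles the Herglotz bound gives $|M_i|\le e^{CR^C}$.

For nonreal $z$, equation (\ref{volt}) holds for all $x$. The kernel $\Gamma(x,y)$ is the diagonal Green function at $y$ of $H$ on $(x,\infty)$ with a Dirichlet condition. On a nonreal ray, the spectral representation bounds it by a constant times its value at $-|z|$. That value is at most $1/(2\sqrt{|z|})$, because $q\ge0$. Hence $g\to1$, and on every such ray $M_0\to1$, $M_1\to1$ and $M_2\to0$.

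Since the spectra coincide, $M_0$ is entire, and we have just seen that it has finite order. The Phragm\'en--Lindel\"of theorem in narrow sectors gives $M_0=1$. Near $\epsilon_n$, normalize $\psi_\pm(x,\epsilon_n)=v_n(x)$, so that $1/\Omega=1/(\epsilon_n-z)+O(1)$. The residue of the Green function of $\tilde H$ then gives $\tilde\psi_+\tilde\psi_-=\tilde v_n^2$ at $z=\epsilon_n$. With a suitable sign of $\tilde v_n$, we can write
\begin{equation}\label{tn}
\tilde\psi_\pm(x,\epsilon_n)=e^{\pm t_n/2}\tilde v_n(x),\qquad
\lim_{x\to\pm\infty}\frac{\tilde v_n}{v_n}=e^{\mp t_n/2}.
\end{equation}
The real numbers $t_n$ are the relative norming constants. They change sign when $W$ and $\tilde W$ are interchanged.

Let us show that they decay rapidly. Take $z=R=\epsilon=\epsilon_n$ large, and define $x_\pm$ by $W(x_\pm)=\pm\epsilon^{1/4}$. On $[x_+,b_+]$ the potential increases. For any real solution $\psi$, the quantity ${\cal E}=\psi'^2+(\epsilon-q+b_+^{-2})\psi^2$ satisfies there
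\[
|(\ln{\cal E})'|\le\frac1{b_+}+\frac{q'}{\epsilon-q+b_+^{-2}} .
\]
The integral of the right side is at most $1+\ln(1+\epsilon b_+^2)$. So all transfer matrices of $H$ within this interval are $O(\epsilon^C)$. Since $\int_{x_+}^\infty|V|\,dx=O(\epsilon^{-\infty})$, variation of constants shows that those of $\tilde H$ differ from them by $O(\epsilon^{-\infty})$. Using (\ref{gb}), and arguing in the same way on the left, we find that at $x=x_\pm$
\begin{equation}\label{match}
\left|e^{\pm t_n/2}(\tilde v_n,\tilde v_n')-(v_n,v_n')\right|=O(\epsilon^{-\infty})\,|(v_n,v_n')| .
\end{equation}

Between $x_-$ and $x_+$ we use an approximate invariant. For any function $\gamma(x)$, direct differentiation gives
\begin{gather*}
J\equiv\gamma v_n'^2-\gamma'v_nv_n'+\left(\tfrac12\gamma''+(\epsilon-q)\gamma\right)v_n^2,\\
J'=\left(\tfrac12\gamma'''+2(\epsilon-q)\gamma'-q'\gamma\right)v_n^2 .
\end{gather*}
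The recursion $G_0=1$, $2G_{j+1}'=-\frac12G_j'''+2qG_j'+q'G_j$ is solved by universal polynomials $G_j$ of degree $j$ in $q,q',\dots$ \cite{Gel75}. With $\gamma=\sum_{j\le N}\epsilon^{-j}G_j$ we obtain $J'=-2\epsilon^{-N}G_{N+1}'v_n^2$.

On $[x_-,x_+]$, the function $q$ and all its derivatives are $O(\epsilon^{1/2})$. Hence $J=(1+o(1))(v_n'^2+\epsilon v_n^2)$ and $(\ln J)'=O(\epsilon^{-N/2})$. The length of this interval is bounded by a power of $\epsilon$ independent of $N$. The same estimates hold for $\tilde J$, while (\ref{match}) gives $e^{\pm t_n}\tilde J(x_\pm)=J(x_\pm)(1+O(\epsilon^{-\infty}))$. Dividing these two relations and using that $N$ is arbitrary, we get
\begin{equation}\label{decay}
t_n=O(\epsilon_n^{-\infty}).
\end{equation}

Put $s_n=2\sinh(t_n/2)$. By (\ref{count}), (\ref{vb}), (\ref{decay}) and the eigenvalue equation, the series below converge absolutely and can be differentiated term by term. We have
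\begin{equation}\label{ML}
M_1=1+\sum_n\frac{s_n\tilde v_nv_n'}{\epsilon_n-z},\qquad
M_2=-\sum_n\frac{s_n\tilde v_nv_n}{\epsilon_n-z}.
\end{equation}
Indeed, by (\ref{tn}) the two sides of each equality have the same principal parts. Their difference is entire, has finite order and tends to zero on all nonreal rays, so it vanishes.

Substitution of (\ref{map}) into $\tilde H\tilde\psi_\pm=z\tilde\psi_\pm$ gives $VM_1=M_1''+2(q-z)M_2'+q'M_2$. Letting $z\to-\infty$ in (\ref{ML}), we find
\begin{equation}\label{ell}
\tilde q-q=-2\ell'',\qquad \ell(x)=\sum_ns_n\int_{-\infty}^x\tilde v_nv_n\,dy .
\end{equation}

It remains to identify $\ell$. Introduce the matrices
\begin{equation}
P_{nk}(x)=\int_{-\infty}^xv_nv_k\,dy,\qquad T={\rm diag}(t_n),\qquad K=e^T-1 .
\end{equation}
The matrix $P(x)$ represents multiplication by the indicator of $(-\infty,x)$, so it is an orthogonal projector. Insert (\ref{ML}) into (\ref{map}), use $v_k'\psi_--v_k\psi_-'=(z-\epsilon_k)\int_{-\infty}^xv_k\psi_-\,dy$, and let $z\to\epsilon_n$. For the columns $v=(v_n)$ and $\varphi=(e^{-t_n/2}\tilde v_n)$ this gives
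\begin{equation}\label{GL}
(1+PK)\varphi=v .
\end{equation}

Let $\tau(x)=\det(1+KP)$. This is the determinant of $Pe^TP$ on the range of $P$, so $\tau>0$. Write $K=K_1K_2$ with $K_2=|K|^{1/2}$ and $K_1={\rm sgn}(K)K_2$. The columns $K_1v$, $K_2v$ and $K_2\varphi$ are square summable. The operator $K_2PK_1$ has the rank-one derivative $(K_2v)(K_1v)^\top$ in trace norm. Therefore (\ref{GL}) gives
\[
\tau'/\tau=(K_1v)^\top(1+K_2PK_1)^{-1}K_2v=v^\top K\varphi=\ell' .
\]
Since $K$ is of trace class and $P$ tends strongly to $0$ and $1$ at the two ends of the line, we conclude that
\begin{equation}\label{det}
\ell(x)=\ln\det\left(1+(e^T-1)P(x)\right),\qquad \ell(+\infty)=\sum_nt_n .
\end{equation}

\section{Sum rule and uniqueness of the superpotential}

We keep the assumption of equal spectra and now impose both conditions (\ref{tails}). Choose an orthonormal eigenbasis $|j\rangle$ of $Pe^TP$ in the range of $P$. By (\ref{det}) and Jensen's inequality,
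\[
\ell=\sum_j\ln\langle j|e^T|j\rangle\ge\sum_j\langle j|T|j\rangle={\rm Tr}\,(TP).
\]
Interchanging $W$ and $\tilde W$ reverses the sign of $T$ and, by (\ref{ell}), the sign of $\ell$. We thus have two inequalities at every point $x$,
\begin{equation}\label{D}
D\equiv\ell-\sum_nt_n\int_{-\infty}^xv_n^2\,dy\ge0,\qquad
\tilde D\equiv\sum_nt_n\int_{-\infty}^x\tilde v_n^2\,dy-\ell\ge0 .
\end{equation}

Both functions vanish at $\pm\infty$. By (\ref{vb}) and (\ref{decay}), $WD'$ is integrable and can be integrated term by term. For large $x$, monotonicity gives $|W(x)D(x)|\le\int_x^\infty|WD'|\,dy\to0$, and similarly at $-\infty$. Hence $\int WD'\,dx=-\int W'D\,dx$, and likewise with tildes. These two identities read
\begin{gather}
\sum_nt_nw_n=\int W\ell'\,dx+\int W'D\,dx,\label{s1}\\
\sum_nt_n\tilde w_n=\int\tilde W\ell'\,dx-\int\tilde W'\tilde D\,dx.\label{s2}
\end{gather}

Their difference contains the term $-\int\delta\,\ell'\,dx$, whose sign is fixed by SUSY. Let $L(x)=\int_{-\infty}^x\delta\,dy$, which is negligible by (\ref{tails}). Because $q=W^2+W'$, equation (\ref{ell}) takes the form
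\[
-2\ell''=L''+(W+\tilde W)L' .
\]
The function $\ell'$ is bounded by (\ref{vb}), so integration by parts gives
\begin{equation}\label{s3}
-\int\delta\,\ell'\,dx=\int L\ell''\,dx=\frac12\int\delta^2dx+\frac14\int(W'+\tilde W')L^2dx .
\end{equation}
Combining (\ref{s1})--(\ref{s3}), we arrive at the sum rule
\begin{equation}\label{sum}
\begin{split}
\sum_nt_n(w_n-\tilde w_n)={}&\frac12\int(\tilde W-W)^2dx\\
&+\int W'\left(D+\frac{L^2}4\right)dx+\int\tilde W'\left(\tilde D+\frac{L^2}4\right)dx .
\end{split}
\end{equation}
Since $W$ and $\tilde W$ are nondecreasing, every term on the right is nonnegative.

Now let two arbitrary admissible superpotentials have the same spin states. By (\ref{rho}), $\tilde\epsilon_n=\epsilon_n$ and $\tilde w_n=w_n$. By Section 3, conditions (\ref{tails}) hold after a translation. The sum rule then applies, and its left side is zero. This forces $\tilde W=W$ and proves our main result.

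\medskip\noindent
\emph{Two admissible superpotentials have $\tilde\rho_n=\rho_n$ for all $n\ge1$ if and only if $\tilde W(x)=W(x+a)$ for some constant $a$.}
\medskip

The energies alone do not suffice, even in this class. The superpotentials of Mielnik \cite{Mie84},
\begin{equation}\label{mie}
W=m\omega x+\frac{e^{-m\omega x^2}}{\alpha+\int_0^xe^{-m\omega y^2}dy},
\end{equation}
are admissible for large $|\alpha|$, and all have $q=m^2\omega^2x^2+m\omega$.

Some restriction on the shape of $W$ is also necessary. The substitution $W(x)\to W(-x)$ in (\ref{uv}) reflects and interchanges $u_n$ and $v_n$, which preserves their overlap. Hence $x^4+x$ and $x^4-x$ have the same spin states, although they are not translates of each other. In this example SUSY is broken.

The result also has a magnetic interpretation. The operator (\ref{HD}) is the planar Dirac Hamiltonian in the field $W'(x)$ at momentum $p_y=0$, and $c\,{\rm Tr}(\rho_n\sigma_y)$ is the velocity along $y$. For admissible $W$, the energies and velocities of all bands at this single momentum therefore determine the field up to a translation.

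\section{Entanglement and reflection symmetry}

The entanglement entropy of level $n$ is $S_n=-\lambda_+\log_2\lambda_+-\lambda_-\log_2\lambda_-$, where by (\ref{rho})
\begin{equation}
\lambda_\pm=\frac12\left(1\pm\frac{\sqrt{m^2c^4+c^2w_n^2}}{E_n}\right).
\end{equation}
Let $S_{\max}(E)$ be the entropy of the probabilities $\frac12(1\pm mc^2/E)$. Then $S_n\le S_{\max}(E_n)$, with equality exactly when $w_n=0$. For odd $W$, equality holds at all levels \cite{Laba26}.

Conversely, suppose that $W$ is admissible and all $w_n$ vanish. The mirror superpotential $\tilde W(x)=-W(-x)$ is admissible and has $\tilde q(x)=q(-x)$. Hence $\tilde\epsilon_n=\epsilon_n$ and $\tilde w_n=-w_n=0$. The two systems have the same spin states, so $-W(-x)=W(x+2x_0)$ for some $x_0$. We obtain the following characterization.

\medskip\noindent
\emph{An admissible superpotential has $S_n=S_{\max}(E_n)$ for all $n\ge1$ if and only if $W(x_0+x)=-W(x_0-x)$ for some $x_0$.}
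\medskip

In particular, an admissible system with the energies and entropies of the ordinary Dirac oscillator has the same spin states as that oscillator. Its superpotential is therefore $m\omega(x-x_0)$. Entanglement distinguishes the ordinary oscillator from all its other admissible isospectral deformations, including (\ref{mie}).

When the tails are known, any finite number of levels can be omitted. Suppose that $\delta$ is negligible and $\tilde\rho_n=\rho_n$ for $n>n_0$. Take a nonzero $F\ge0$ in $C_0^\infty(1,4)$. All integrands in (\ref{exp}) are then supported where $|W|>1/h$, so $\tilde\Sigma_\nu-\Sigma_\nu=O(h^\infty)$. For $0\le\lambda<1$, formula (\ref{abel}) gives $f(\lambda)=-\int F(s)(s-\lambda)^{-3/2}ds$, and none of the Taylor coefficients of this function at zero vanishes. Expanding in $h$, we get
\begin{equation}
\sum_{n\le n_0}\tilde\epsilon_n^{\,k}=\sum_{n\le n_0}\epsilon_n^k,\qquad
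\sum_{n\le n_0}\tilde w_n\tilde\epsilon_n^{\,k}=\sum_{n\le n_0}w_n\epsilon_n^k,\qquad k\ge0 .
\end{equation}
The first equations give $\tilde\epsilon_n=\epsilon_n$. The second then form a Vandermonde system and give $\tilde w_n=w_n$, so the main result applies. Taking $\tilde W(x)=-W(-x)$, we see that if an admissible $W$ is odd outside a bounded interval but not everywhere, then $S_n<S_{\max}(E_n)$ for infinitely many $n$.

Finally, the limit $S_n\to1$ found for odd superpotentials does not hold in general. Let an admissible $W$ have the tails $\pm\omega_\pm|x|^p$ with $\omega_+\ne\omega_-$. For the same $F$, expansion (\ref{exp}) gives
\begin{equation}\label{asym}
\Sigma_1=\frac{\omega_+^{-1/p}-\omega_-^{-1/p}}{p\,h^{1+1/p}}\int_1^2y^{1/p}F(y^2)\,dy+O(1).
\end{equation}
If $S_n$ tended to $1$, we would have $w_n=o(\sqrt{\epsilon_n})$. By (\ref{count}), ${\cal N}(4/h^2)=O(h^{-1-1/p})$, so $\Sigma_1$ would be $o(h^{-1-1/p})$. This contradicts (\ref{asym}).

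\section{Conclusion}

We have proved that the reduced spin density matrices of the generalized Dirac oscillator determine a smooth nondecreasing superpotential satisfying (\ref{adm}), up to a translation. Weighted sums over the levels fix its tails, and the sum rule (\ref{sum}) fixes the rest. Supersymmetry enters twice: it turns the spin polarization into the mean value of $W$, and it gives the sign in (\ref{s3}).

As a consequence, the reflection symmetry found in \cite{Laba26} to be sufficient for the universal entropy law is also necessary in this class. The ordinary Dirac oscillator is characterized by its energies and entanglement entropies. An asymmetry confined to a bounded interval lowers the entropy of infinitely many levels below $S_{\max}$, and unequal coefficients in power-law tails prevent the entropy from tending to one bit.

Our result is a uniqueness statement and does not provide a reconstruction algorithm. It does not cover bounded superpotentials, which have a continuous spectrum. We also leave open whether uniqueness holds for nonmonotone superpotentials with $W\to\pm\infty$ as $x\to\pm\infty$.

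\end{document}
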